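\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bp}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Semistable Higgs bundles and parallel transport]{A note on semistable Higgs bundles and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nie and Zhang: on a compact K\"ahler manifold, a semistable Higgs bundle with vanishing first and second Chern numbers is a successive extension of Hermitian flat Higgs bundles. Starting from approximate Hermitian--Einstein metrics, we construct the flat quotients by parallel transport along straight segments and Rellich's theorem. No $\epsilon$-regularity theorem and no Hermitian--Einstein theory for singular sheaves is needed.
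\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of complex dimension $n$. By a Higgs sheaf we mean a torsion-free coherent sheaf $E$ with a morphism $\phi:E\to E\otimes\Omega^1_X$ satisfying $\phi\wedge\phi=0$. When $E$ is locally free, this is a Higgs bundle in the sense of Hitchin \cite{Hi} and Simpson \cite{Si88}. The $\phi$-invariant coherent subsheaves are called Higgs subsheaves. Put $\deg E=c_1(E)\cdot[\omega]^{n-1}$ and $\mu(E)=\deg E/\rank E$. Then $E$ is stable (resp.\ semistable) if $\mu(S)<\mu(E)$ (resp.\ $\leq$) for all Higgs subsheaves $S$ with $0<\rank S<\rank E$.

A Hermitian metric $H$ on a Higgs bundle has a Chern connection $\nabla_H$, with curvature $F_H$, and a Hitchin--Simpson connection
\[
D_{H,\phi}=\nabla_H+\phi+\phi^{*H},
\]
with curvature $F_{H,\phi}$. The Higgs bundle is called \emph{Hermitian flat} if $F_{H,\phi}=0$ for some $H$. The mean curvature
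\[
K_H=\ii\Lambda_\omega F_{H,\phi}=\ii\Lambda_\omega\big(F_H+[\phi,\phi^{*H}]\big)
\]
is related to the full curvature by the Chern--Weil identity \cite[\S3]{Si88}
\begin{equation}\label{CW}
\|F_{H,\phi}\|_{L^2}^2=\|K_H\|_{L^2}^2-\frac{8\pi^2}{(n-2)!}\,\ch_2(E)\cdot[\omega]^{n-2}.
\end{equation}
Here and below, terms involving $\ch_2$ are omitted if $n=1$.

Simpson \cite[Theorem 2]{Si92} proved the following theorem for projective $X$, using the restriction theorem of Mehta and Ramanathan. The K\"ahler case is due to Nie and Zhang \cite{NZ}.

\begin{thm}\label{main}
For a Higgs bundle $(E,\phi)$ on a compact K\"ahler manifold $(X,\omega)$, the following are equivalent.
\begin{enumerate}
\item $(E,\phi)$ is semistable and $c_1(E)\cdot[\omega]^{n-1}=\ch_2(E)\cdot[\omega]^{n-2}=0$.
\item $(E,\phi)$ has a filtration by Higgs subbundles whose successive quotients are Hermitian flat.
\end{enumerate}
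\end{thm}

The difficulty is to show that the quotients of a Jordan--H\"older filtration are locally free. We know of two earlier approaches in the K\"ahler case. Nie and Zhang start from the approximate Hermitian--Einstein metrics of Li and Zhang \cite{LZ}, whose curvature is small in $L^2$ by \eqref{CW}. They make it uniformly small by means of the Yang--Mills--Higgs flow and its $\epsilon$-regularity theorem, and conclude with the Lelong number argument of Demailly, Peternell and Schneider \cite{DPS}. The other approach applies the Bando--Siu theory \cite{BS}, in its Higgs version \cite{BiS}, to the reflexive hulls of the quotients; see \cite{ZZZ} for a recent and much more general form. It rests on resolution of singularities, a heat flow over degenerating K\"ahler metrics, and removal of singularities.

Our point is that smallness in $L^2$ is already enough, in every dimension. On a ball, parallel transport from a well chosen point gives a frame in which the $L^2$ norm of the connection form is bounded by that of the curvature. In these frames the transition matrices converge to constants. Hence the limit is a flat bundle on all of $X$, and there is no singular set to remove. The same frames identify the reflexive hull of a stable Higgs subsheaf of degree zero with a summand of the limit. After a twist, each Jordan--H\"older quotient is such a subsheaf of an exterior power of $E$.

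The only nonlinear existence theorem we quote is that of \cite{LZ}, which is also the starting point of \cite{NZ}. It assumes nothing about $\ch_2$ and does not yield local freeness: it applies, for example, to a locally free extension $0\to\cO\to E\to\mathcal I_x\to0$ on $\mathbb P^2$. The remaining analysis is Rellich's theorem, the maximum principle and linear elliptic estimates.

Several ingredients are borrowed. The radial gauge is classical (see \cite{Uh}), and we average over its centre as in the usual proof of the Poincar\'e inequality and in \cite{IL}. The bound on the Higgs field follows the idea of \cite[Lemma 2.7]{Si92}. Rescaling to obtain a nonzero holomorphic map into a limit bundle is Donaldson's device \cite{Do}, and exterior powers are used in a similar way in \cite{DPS,NZ}. The final passage from reflexive hulls to subbundles is a known argument; compare \cite[Proposition 2.3]{SW}. Our contribution is the elementary proof of Proposition \ref{key} and the reduction of the theorem to it.

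Section 2 states the quoted results and proves Proposition \ref{key}. Theorem \ref{main} is deduced in Section 3.

\section{Preliminaries}

We quote two results on Higgs bundles. The second is a case of the easy direction of the Hitchin--Simpson correspondence.

\begin{prop}[{\cite[Theorem 1]{LZ}}]\label{approx}
A semistable Higgs bundle of degree zero carries Hermitian metrics $H_j$ with $\sup_X|K_{H_j}|_{H_j}\to0$.
\end{prop}

\begin{prop}[{\cite[Proposition 3.3]{Si88}}]\label{poly}
A Hermitian flat Higgs bundle is a direct sum of stable, Hermitian flat Higgs bundles of degree zero.
\end{prop}

We use freely the basic properties of reflexive sheaves and determinants \cite[Chapter V]{Ko}, and the additivity of the Chern character of coherent sheaves. We also need two standard facts about a coherent sheaf $T$ supported in codimension at least $2$.
\begin{itemize}
\item[(a)] $\ch_2(T)=\sum_Z m_Z[Z]$, where $Z$ runs over the irreducible components of codimension $2$ of the support and the $m_Z$ are positive integers \cite[Proposition 3.1]{SW}.
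\item[(b)] $\sExt^k(T,\cO_X)=0$ whenever $k$ is less than the codimension of the support \cite[Proposition 1.2.10 and Corollary 2.1.4]{BH}.
\end{itemize}

Let us call a Higgs bundle $(W,\phi)$ \emph{$L^2$-flat} if it carries Hermitian metrics $H_j$ such that
\begin{equation}\label{L2flat}
\sup_X|K_{H_j}|_{H_j}\leq C,\qquad \int_X|F_{H_j,\phi}|^2_{H_j}\,\omega^n\longrightarrow0.
\end{equation}
Throughout, $C$ denotes a positive constant independent of $j$. Recall that a holomorphic section $s$ of a Hermitian holomorphic bundle with Chern curvature $F$ satisfies the Bochner inequality
\begin{equation}\label{Bochner}
\ii\Lambda_\omega\partial\bp|s|^2\geq-\langle\ii\Lambda_\omega F\,s,s\rangle.
\end{equation}

\begin{prop}\label{bound}
If \eqref{L2flat} holds, then $|\phi|_{H_j}\leq C$ and $|\Lambda_\omega F_{H_j}|_{H_j}\leq C$ on $X$.
\end{prop}

\begin{proof}
At a maximum point of $|\phi|_{H_j}$, write $\phi=\sum\phi_k\,dz^k$ with $\omega=\ii\sum dz^k\wedge d\bar z^k$. Put $M=\sum[\phi_k,\phi_k^*]$, so that $\ii\Lambda_\omega F_{H_j}=K_{H_j}-M$. Applying \eqref{Bochner} to the section $\phi$ of $\End W\otimes\Omega_X^1$ gives, at this point,
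\[
0\geq\sum_k\big\langle[M-K_{H_j},\phi_k],\phi_k\big\rangle-C|\phi|^2\geq|M|^2-C|\phi|^2 .
\]
Suppose that $\lambda_j=\max|\phi|_{H_j}\to\infty$ along a subsequence. In $H_j$-orthonormal bases, the matrices $\phi_k/\lambda_j$ subconverge to commuting matrices $N_k$, not all zero, with $\sum[N_k,N_k^*]=0$. The eigenvalues of the $\phi_k$ do not depend on $H_j$ and are bounded on $X$, so the $N_k$ are nilpotent.

For $v\in U=\bigcap\ker N_k$ we have $\sum|N_k^*v|^2=\sum|N_kv|^2=0$. Hence the $N_k$ preserve $U^\perp\neq0$. Being commuting and nilpotent, they have a common nonzero null vector in $U^\perp$, which is absurd. This proves the first bound, and the second follows from the definition of $K_{H_j}$.
\end{proof}

The next estimate requires no smallness of the curvature.

\begin{prop}\label{frame}
Let $(W,H)$ be a Hermitian bundle over a neighbourhood of the closure of a ball $B\subset\mathbb R^m$. Let $D=\nabla+\Psi$ be a connection with curvature $F$, where $\nabla$ is unitary and $|\Psi|_H\leq b$. Then $W|_B$ has a smooth frame in which the matrix $h$ of $H$ and the connection form $A$ of $D$ satisfy
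\[
C^{-1}\leq h\leq C,\qquad\int_B|A|^2\leq C\int_B|F|_H^2 ,
\]
where $C$ depends only on $B$, $b$ and $\rank W$.
\end{prop}

\begin{proof}
Given $y\in B$, extend an orthonormal basis of $W_y$ by $D$-parallel transport along the segments issuing from $y$. A section $v$ that is $D$-parallel along a unit speed segment satisfies $\big|\frac{d}{dt}|v|_H^2\big|\leq2b|v|_H^2$. Therefore $C^{-1}\leq h\leq C$ in the resulting frame.

The connection form $A^y$ of this frame vanishes on the radial vector field $R(x)=x-y$. Thus $\iota_RF=\iota_R\,dA^y=\mathcal L_RA^y$, and integration along the segment gives
\[
A^y_x(\xi)=\int_0^1t\,F_{tx+(1-t)y}(x-y,\xi)\,dt .
\]
Consequently
\[
\int_B|A^y|^2\leq C\int_0^1\!\!\int_B|F|_H^2\big(tx+(1-t)y\big)\,dx\,dt .
\]
Average the right side over $y\in B$. Substitute $z=tx+(1-t)y\in B$ for $x$ when $t\geq\frac12$, and for $y$ when $t\leq\frac12$. In both cases the Jacobian factor is at most $2^m$, so the average is at most $2^mC\int_B|F|_H^2$. Choose a point $y$ at which the right side does not exceed its average.
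\end{proof}

\begin{prop}\label{key}
Let $S\neq0$ be a stable Higgs subsheaf of degree zero of an $L^2$-flat Higgs bundle $(W,\phi)$. Then $S^{**}$ is locally free and Hermitian flat.
\end{prop}

\begin{proof}
Let $H_j$ be as in \eqref{L2flat}. We construct a Hermitian flat Higgs bundle $V$ and a nonzero morphism $f:S\to V$, passing to subsequences as needed.

\medskip
\noindent\emph{Normalization.}
Choose finitely many concentric coordinate balls $B_a'\Subset B_a$ such that the $B_a'$ cover $X$, each $\overline B_a$ lies in its chart, and $S$ is generated near $\overline B_a$ by a finite set $\Sigma_a$ of sections. Multiplying $H_j$ by a positive constant does not affect \eqref{L2flat}, so we may assume that
\[
\max_a\,\max_{s\in\Sigma_a}\,\sup_{B_a'}|s|_{H_j}=1 .
\]
Near a point of $B_b'$, any section of $S$ is a holomorphic combination of the elements of $\Sigma_b$. Hence, by compactness, each $s\in\Sigma_a$ satisfies $|s|_{H_j}\leq C$ on all of $B_a$.

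We may assume that the maximum is attained by the same $s_0\in\Sigma_{a_0}$ for all $j$. By \eqref{Bochner} and Proposition \ref{bound}, $\ii\Lambda_\omega\partial\bp|s_0|_{H_j}^2\geq-C|s_0|_{H_j}^2$. The mean value inequality \cite[Theorem 9.20]{GT} then gives
\begin{equation}\label{nonzero}
1\leq C\int_{B_{a_0}}|s_0|^2_{H_j}.
\end{equation}

\medskip
\noindent\emph{Passage to the limit.}
By Proposition \ref{bound}, we can apply Proposition \ref{frame} to $D_{H_j,\phi}$ on $B_a$ with uniform constants. Let $e_j^a$ be the resulting frame, and write $e_j^b=e_j^ag_j^{ab}$ on $B_a\cap B_b$. We omit the index $a$ when only one ball is involved. In the frame $e_j$, let $h_j$, $\phi_j$ and $s_j$ represent $H_j$, $\phi$ and a section $s\in\Sigma_a$. Let $A_j$ and
\[
\Gamma_j=A_j-\phi_j-h_j^{-1}\phi_j^\dagger h_j
\]
be the connection forms of $D_{H_j,\phi}$ and $\nabla_{H_j}$, where $\dagger$ is the conjugate transpose. Then $h_j^{\pm1}$, $\phi_j$, $s_j$ and $g_j^{ab}$ are uniformly bounded, $A_j\to0$ in $L^2$, and $\Gamma_j$ is bounded in $L^2$. Since $\nabla_{H_j}$ is unitary and $\phi$, $s$ are holomorphic,
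\begin{equation}\label{system}
dh_j=h_j\Gamma_j+\Gamma_j^\dagger h_j,\qquad
\bp\phi_j=-[\Gamma_j^{0,1},\phi_j],\qquad
\bp s_j=-\Gamma_j^{0,1}s_j .
\end{equation}
The rule for a change of frame reads
\begin{equation}\label{trans}
dg_j^{ab}=g_j^{ab}A_j^b-A_j^ag_j^{ab}.
\end{equation}

The right sides of \eqref{system} and \eqref{trans} are bounded in $L^2$. For compactly supported functions on $\mathbb C^n$ one has $\|du\|_{L^2}^2=2\|\bp u\|_{L^2}^2$, so $h_j$, $\phi_j$, $s_j$ and $g_j^{ab}$ are bounded in $W^{1,2}_{\rm loc}$. By Rellich's theorem and bounded convergence, we may assume that
\[
h_j\to h,\qquad\phi_j\to\theta,\qquad s_j\to f(s),\qquad g_j^{ab}\to g^{ab}
\]
almost everywhere and in $L^2$, with $C^{-1}\leq h\leq C$. It follows that
\begin{equation}\label{Gamma}
\Gamma_j\longrightarrow\Gamma:=-\theta-h^{-1}\theta^\dagger h\qquad\text{in }L^2 .
\end{equation}
Therefore \eqref{system} and \eqref{trans} pass to the limit in the sense of distributions. So do the integrability conditions $\phi_j\wedge\phi_j=0$ and $\bp\Gamma_j^{0,1}+\Gamma_j^{0,1}\wedge\Gamma_j^{0,1}=0$.

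The limit of \eqref{trans} says that $g^{ab}$ is locally constant. By \eqref{Gamma}, the limit of \eqref{system} expresses $\bp u$ as a smooth function of $u$, where $u=(h,\theta,f(s))$ is bounded. Fix $2n<q<\infty$. Elliptic regularity for $\bp$ gives first $u\in W^{1,q}_{\rm loc}$, and then $u\in W^{k+1,q}_{\rm loc}$ whenever $u\in W^{k,q}_{\rm loc}$. Thus $u$ is smooth.

\medskip
\noindent\emph{The bundle $V$ and the map $f$.}
On $B_a\times\mathbb C^{\rank W}$ we now have a holomorphic structure $\bp+\Gamma^{0,1}$, a Higgs field $\theta$, and a metric $h$ with Chern connection $d+\Gamma$. By \eqref{Gamma}, the Hitchin--Simpson connection is $d$. The cocycle identity for the $g^{ab}$ and the relations
\[
h^b=(g^{ab})^\dagger h^ag^{ab},\qquad g^{ab}\theta^b=\theta^ag^{ab}
\]
hold because they hold for every $j$. As the $g^{ab}$ are locally constant, they glue these local data to a Hermitian flat Higgs bundle $V$ on $X$.

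For $s\in\Sigma_a$, the limit of \eqref{system} shows that $f(s)$ is a holomorphic section of $V$. Any section $t$ of $S$ is locally of the form $\sum_{s\in\Sigma_a}c_s\,s$ with $c_s$ holomorphic, so its coordinate vectors $t_j$ converge almost everywhere to $f(t):=\sum c_sf(s)$. The identities $t_j^a=g_j^{ab}t_j^b$ and $(\phi t)_j=\phi_jt_j$ pass to the limit. Hence $f:S\to V$ is a morphism of Higgs sheaves. It is nonzero by \eqref{nonzero}.

\medskip
\noindent\emph{Conclusion.}
By Proposition \ref{poly}, after composing $f$ with a projection we may assume that $V$ is stable. Since $S$ and $V$ are both stable of degree zero, the nonzero map $f$ is injective and $\rank S=\rank V$. Then $\det f$ is a nonzero section of a line bundle of degree zero, so it vanishes nowhere. Thus $f$ is an isomorphism wherever $S$ is locally free, hence outside codimension $2$. It follows that $S^{**}\cong V$ as Higgs sheaves.
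\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Assume (2). Each quotient carries a flat connection, so the real Chern classes of $E$ vanish. By Proposition \ref{poly} the quotients are semistable of degree zero, and therefore so is their successive extension $E$.

Now assume (1), and take a Jordan--H\"older filtration
\[
0=E_0\subset E_1\subset\dots\subset E_l=E .
\]
Thus the $E_i$ are saturated Higgs subsheaves, and each $Q_i=E_i/E_{i-1}$ is stable of degree zero. To obtain one, choose $Q_i$ inductively to be a saturated Higgs subsheaf of $E/E_{i-1}$ of degree zero and least positive rank. We show in three steps that this filtration has the required properties.

\medskip
\noindent\textbf{Step 1:} \emph{The exterior powers of $E$ are $L^2$-flat.}
By \eqref{CW}, the metrics of Proposition \ref{approx} satisfy \eqref{L2flat}. Give $\wedge^pE$ the induced metrics and the Higgs field obtained by letting $\phi$ act as a derivation. Its Hitchin--Simpson connections are induced by those of $E$, so \eqref{L2flat} holds for $\wedge^pE$ as well.

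\medskip
\noindent\textbf{Step 2:} \emph{Each $V_i=Q_i^{**}$ is a Hermitian flat Higgs bundle.}
Let $p=\rank E_{i-1}$ and $L=\det E_{i-1}\subset\wedge^pE$, with $L=\cO_X$ if $p=0$. This is a line bundle of degree zero. It is a Higgs subsheaf, because outside codimension $2$ the Higgs field acts on it by the holomorphic $1$-form $\operatorname{tr}(\phi|_{E_{i-1}})$, and this form extends to $X$.

The wedge product $E_i\otimes L\to\wedge^{p+1}E$ is a morphism of Higgs sheaves with kernel $E_{i-1}\otimes L$. This is clear where the filtration consists of subbundles, and it follows everywhere since $Q_i$ and $\wedge^{p+1}E$ are torsion-free. So
\[
L\subset\wedge^pE\qquad\text{and}\qquad Q_i\otimes L\subset\wedge^{p+1}E
\]
are stable Higgs subsheaves of degree zero. By Step 1 and Proposition \ref{key}, $L$ and $V_i\otimes L$ are Hermitian flat Higgs bundles. Hence so is $V_i=(V_i\otimes L)\otimes L^*$.

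\medskip
\noindent\textbf{Step 3:} \emph{We have $Q_i=V_i$ for all $i$.}
The sheaves $T_i=V_i/Q_i$ are supported in codimension at least $2$, and $\ch_2(V_i)=0$ by Step 2. Hence
\[
\sum_i\ch_2(T_i)\cdot[\omega]^{n-2}=-\ch_2(E)\cdot[\omega]^{n-2}=0 .
\]
By (a), a component of codimension $2$ in the support of some $T_i$ would make this sum positive. So every $T_i$ is supported in codimension at least $3$.

Suppose inductively that $E_{i-1}$ is locally free. Since $V_i$ is locally free, (b) gives
\[
\sExt^1(Q_i,E_{i-1})\cong\sExt^2(T_i,E_{i-1})=0 .
\]
Thus $E_i\cong E_{i-1}\oplus Q_i$ locally, as $\cO_X$-modules. The sheaf $E_i$ is reflexive, being saturated in $E$, and hence so is its local summand $Q_i$. Therefore $Q_i=V_i$, and $E_i$ is locally free. This completes the induction.

Each $E/E_i$ is now a successive extension of locally free sheaves. So the $E_i$ are Higgs subbundles of $E$, with Hermitian flat quotients $V_i$.
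\end{proof}

\end{document}
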